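# Exact Phase Space of Rapidity Gap Cuts in Diffractive DIS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the kinematics of the pseudo-rapidity cut in diffractive DIS for any number of final-state particles. We obtain sharp lower bounds on the transverse momentum of the diffractive system and on the virtuality of the exchanged parton. The ratio of the multi-jet to the dijet limit on $p_\perp^2$, previously estimated as $1/3$, becomes an explicit function with values between $1/4$ and $1$. The accepted fraction of massless $n$-body phase space is exactly $c\,[2c/(1+c)]^{n-2}$, where $c$ is the dijet fraction. The expected enhancement of multi-jet events arises from forward peaking, and it reverses for strong cuts. A further veto inside the gap sample removes the breaking of $x_{\mathbb P}$-factorization caused by the cut.

## 1 Introduction

A Large Rapidity Gap (LRG) selection acts on the diffractive system as well as on the non-diffractive background. Ellis and Ross [1] showed that it can force the struck quark far off shell, and Ellis, Ross and Williams [2] refined and extended their calculation. Williams [3] expressed the effect as a lower limit on $p_\perp^2$ and drew three conclusions:

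- the limit for multi-jet states is about one third of that for dijets;
- multi-jet states are therefore enhanced;
- no $x_{\mathbb P}$-independent pomeron structure function can be extracted where the limit is significant.

These arguments are made at parton level, with hadronization represented by a shift of half a unit in the cut. The multi-jet constraint on the thrust axis was later left to Monte Carlo study [4], and experiments also correct for the cut by simulation [5]. Recent factorization theorems for diffraction [6] and for gapped hard scattering [7] are inclusive over the internal structure of the central system. We know of no exact treatment of the cut at general multiplicity, and we give one here.

Section 2 rewrites the cut as a condition on points in a ball. Section 3.1 derives the sharp bounds, which hold for hadrons as well as partons. Sections 3.2 and 3.3 calculate the accepted phase space and determine when multi-jet states are enhanced. Section 3.4 constructs a factorizing structure function from LRG data.

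## 2 Kinematics

Let the diffractive system have momentum $X=\sum_i k_i$ and mass $M$, and let its particles have masses $m_i$. In the LAB frame the proton moves along $+z$, and we write $k^\pm=E\pm k_z$. The cut requires every pseudo-rapidity to satisfy $\eta_i\le\eta$, where $\eta\equiv\eta_{\max}\ge0$. Define

$$
K=X^-e^{\eta},\qquad b=|\mathbf X_T|,\qquad
\alpha_i=\frac{k_i^-}{X^-},\qquad
\mathbf p_i=\mathbf k_{iT}-\alpha_i\mathbf X_T .
\tag{1}
$$

The map $\mathbf k_T\to\mathbf k_T-k^-\mathbf X_T/X^-$ at fixed $k^-$ is a Lorentz transformation that preserves the light-like proton direction and removes $\mathbf X_T$. Hence $\mathbf p_i$ is the momentum transverse to the proton direction in the rest frame of $X$, which we call the CMS. With $m_{\perp i}^2=m_i^2+\mathbf p_i^2$, we set

$$
p_\perp=\tfrac12\sum_i m_{\perp i}.
\tag{2}
$$

For dijets this is the variable of [3]. For massless partons it is unchanged by soft emission and by collinear splitting.

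Following the Galilean analogy of light-front kinematics [8], introduce the three-component vectors

$$
\vec v_i=\frac{(\mathbf p_i,m_i)}{\alpha_i},\qquad
\vec b=(\mathbf X_T,0),\qquad
\vec w_i=\vec v_i+\vec b .
$$

Energy-momentum conservation is equivalent to

$$
\sum_i\alpha_i=1,\qquad \sum_i\mathbf p_i=0,\qquad
\sum_i\alpha_i|\vec v_i|^2=M^2 .
\tag{3}
$$

In particular $\sum_i\alpha_i\vec v_i\cdot\vec b=0$. Also $\alpha_i|\vec v_i|=m_{\perp i}$ and $|\vec w_i|=X^-e^{Y_i}$, where $Y_i$ is the true LAB rapidity. Since $Y_i\le\max(\eta_i,0)$, every accepted particle obeys

$$
|\vec w_i|\le K .
\tag{4}
$$

For massless particles (4) is equivalent to the cut.

So far the momentum transfer $t$ at the proton vertex is arbitrary. To use the variables $Q^2$, $\beta$, $x_{\mathbb P}$ and $y$, we follow [2] in neglecting the proton mass and taking the pomeron momentum to be $\mathbb P=x_{\mathbb P}P$. Put

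$$
S=\frac{Q^2}{\beta}=\mathbb P^+X^-,\qquad \mu=2x_{\mathbb P}E_p\,e^{-\eta}.
$$

Since $X^-=2yE_e$ and $\mathbf X_T=\mathbf q_T$, we then have

$$
M^2=(1-\beta)S,\qquad K=S/\mu,\qquad b^2=(1-y)Q^2 .
\tag{5}
$$

## 3 Consequences of the Cut

### 3.1 Sharp Constraints on the Final State

Equation (3) gives $\sum_i\alpha_i|\vec w_i|^2=M^2+b^2$. Accepted states therefore exist only if

$$
K^2\ge M^2+b^2 ,
\tag{6}
$$

that is, if the rapidity of $X$ does not exceed $\eta$. We assume (6) from now on.

**Dijets.** For two massless partons, (3) gives $\vec v_1=u\vec e$ and $\vec v_2=-(M^2/u)\vec e$, with $\vec e$ a unit vector. Label the partons so that $u\ge M$. Then $p_\perp=M^2u/(M^2+u^2)$ decreases with $u$, and (4) requires $u\le K+b$.

The value $u=K+b$ is reached with $\vec e$ opposite to $\vec b$. The second parton then has $|\vec w_2|=b+M^2/(K+b)$, which is at most $K$ by (6). Thus (6) is also sufficient for a massless dijet to be accepted, and

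$$
p_{\perp\min}^{\rm dijet}=\frac{M^2(K+b)}{M^2+(K+b)^2},\qquad
\tan\frac{\theta^{\rm cms}_{\min}}2=\frac{M}{K+b}.
\tag{7}
$$

This is a closed form of the dijet constraint of [2,3].

**Any final state.** From (3), (4) and the Cauchy–Schwarz inequality,

$$
M^2=\sum_i\alpha_i\,\vec v_i\cdot\vec w_i\;\le\;K\sum_i\alpha_i|\vec v_i|=2Kp_\perp .
$$

The argument is akin to the Bhatia–Davis bound on the variance of a bounded variable [9]. It shows that *every accepted event, whatever its multiplicity and particle masses, satisfies*

$$
\boxed{\;p_\perp\ge p_{\perp\min}=\frac{M^2}{2K}=(1-\beta)\,x_{\mathbb P}E_p\,e^{-\eta}.\;}
\tag{8}
$$

The first form holds at any $t$, and the second uses (5). The bound applies directly to hadrons, so it needs no hadronization shift. At fixed $\beta$ and $x_{\mathbb P}$ it does not depend on $Q^2$.

Three massless partons attain it. With $\vec e$ along $\vec b$ (any transverse direction if $b=0$), take

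$$
\vec v_1=(K-b)\vec e,\qquad \vec v_2=-(K+b)\vec e,\qquad \vec v_3=0,
$$

$$
\alpha_{1,2}=\frac{M^2}{2K(K\mp b)},\qquad \alpha_3=1-\frac{M^2}{K^2-b^2}.
$$

These values satisfy (3) and (4), $\alpha_3\ge0$ by (6), and $2p_\perp=M^2/K$. Two partons lie on opposite edges of the gap, and the third recoils backwards. Splitting the partons collinearly shows that (8) is sharp for every $n\ge3$.

The ratio of the two limits is therefore exactly

$$
r=\left(\frac{p_{\perp\min}}{p_{\perp\min}^{\rm dijet}}\right)^2
=\left[\frac{M^2+(K+b)^2}{2K(K+b)}\right]^2,\qquad \frac14<r\le1 .
\tag{9}
$$

The upper limit follows from (6). The lower limit is approached for $K\gg M,b$.

The estimate $1/3$ in [3] refers to the single parton attached to the pomeron. In a multi-parton state that parton may be arbitrarily soft, a case treated separately in [2]. Its transverse momentum has no positive lower bound, which is why we use (2).

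**Detector thresholds.** Suppose that particles of total energy $E_{\rm gap}$ are tolerated inside the gap. A particle with $|\vec w|>K\ge b$ obeys

$$
\vec v\cdot\vec w-K|\vec v|\le(|\vec w|+b)(|\vec w|-K)\le|\vec w|^2 .
$$

Moreover $\alpha|\vec w|^2=X^-k^+\le2X^-E$. Repeating the derivation of (8) gives

$$
p_\perp\ge\frac{M^2}{2K}-E_{\rm gap}\,e^{-\eta}.
\tag{10}
$$

**Virtuality.** Let any subset of an accepted state, with total momentum $R$, be the pomeron remnant. The exchanged parton has momentum $k=\mathbb P-R$. Suppose that it carries a fraction $z=k^+/\mathbb P^+\in[0,1]$. Then

$$
-k^2=\mathbf R_T^2+z\,\mathbb P^+R^- .
$$

The cut gives $k_i^-\ge e^{-2\eta}k_i^+$ for each particle, so $R^-\ge e^{-2\eta}(1-z)\mathbb P^+$. Hence

$$
-k^2\ge z(1-z)\,\mu^2 .
\tag{11}
$$

This too is sharp whenever $(z-\beta)S>z(1-z)\mu^2$. Take $R$ to consist of two massless partons at $\eta_i=\eta$ with opposite transverse momenta, which gives equality in (11). The rest of the state has positive minus component and squared mass

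$$
(z-\beta)S-(z-y\beta)(1-z)\mu^2>0 .
$$

Its rapidity is at most $\eta$, because that of $X$ is and $R^+=e^{2\eta}R^-$. It can therefore be realized as an accepted dijet.

If the remnant is a single massless parton, then $-k^2=\mathbb P^+R^-\ge(1-z)\mu^2$. Allowing the remnant to be composite thus weakens the constraint by a factor $z$.

### 3.2 Accepted Phase Space

The size of the accepted region can also be found exactly. In this subsection and the next, all particles are massless.

Boost along the beam by $\eta$. The cut becomes $k_z\le0$ for every particle, and $X$ has longitudinal momentum $-D$, where

$$
D=\frac{K^2-M^2-b^2}{2K}.
$$

Set

$$
W=\sqrt{M^2+D^2},\qquad c=D/W .
\tag{12}
$$

Covariantly, the cut is $N\cdot k\ge0$ for a vector with $N^2=-1$ and $N\cdot X=D$. In the CMS, $N^0=D/M$ and $|\vec N|=W/M$. The gap is therefore a circular cone whose half-angle has cosine $c$.

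Let $A_n$ be the accepted fraction of the Lorentz-invariant volume

$$
V_n=\int\prod_{i=1}^n\frac{d^3k_i}{2E_i}\;\delta^4\Big(X-\sum_ik_i\Big).
$$

We now show that *for all $n\ge2$,*

$$
\boxed{\;A_n=c\left(\frac{2c}{1+c}\right)^{n-2}.\;}
\tag{13}
$$

In the boosted frame, hold the values $\ell_i=-k_{iz}\ge0$ fixed. The remaining integral is phase space in $2+1$ dimensions, for particles of masses $\ell_i$ and total invariant mass $W$. Both this reduction and the resulting integral are known [10]:

$$
\Phi_n(W)=\frac{\pi^{n-1}}{2W\,(n-2)!}\Big(W-\sum_i\ell_i\Big)^{n-2},\qquad W>\sum_i\ell_i .
\tag{14}
$$

To verify (14), note that $\int d^2k\,e^{-BE}/(2E)=\pi e^{-B\ell}/B$ for a particle of mass $\ell$. Applying this to each particle and to their total momentum gives

$$
\int dW^2\,\Phi_n(W)\,\frac{\pi e^{-BW}}{B}=\Big(\frac\pi B\Big)^n e^{-B\sum_i\ell_i},
$$

and inverting the Laplace transform gives (14).

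The cut gives all the longitudinal momenta the same sign, so $\sum_i\ell_i=D$. Thus $\Phi_n$ is constant over the accepted values of the $\ell_i$. These fill a simplex of volume $D^{n-1}/(n-1)!$, and so

$$
V_n^{\rm cut}=\frac{\pi^{n-1}D^{n-1}(W-D)^{n-2}}{2W\,(n-1)!\,(n-2)!}.
$$

As $D\to\infty$ at fixed $M$ the cone shrinks to a point, and we recover the standard volume [11]

$$
V_n=\frac{(\pi/2)^{n-1}M^{2n-4}}{(n-1)!\,(n-2)!}.
$$

Dividing, and using $M^2=(W-D)(W+D)$, proves (13).

Table 1 evaluates the formulae at five points of Table 2 of [2]. The angles agree with the values $16^\circ$, $26^\circ$, $42^\circ$, $62^\circ$ and $83^\circ$ listed there. The ratio $r$ is close to $1/3$ only for the weaker constraints.

At the last point, [2] lists a non-empty range of virtualities, but (6) fails: the recoiling parton would itself enter the gap. The point is open at the hadron-level cut $\eta=1.8$, so it is the half-unit shift that closes it.

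| $x_{\mathbb P}$ | $\theta^{\rm cms}_{\min}$ | dijet $p^2_{\perp\min}$ (GeV²) | general $p^2_{\perp\min}$ (GeV²) | $r$ | $A_2$ | $A_3$ |
|---|---|---|---|---|---|---|
| 0.00429 | 15.8° | 2.17 | 0.63 | 0.29 | 0.96 | 0.94 |
| 0.00762 | 26.3° | 5.80 | 1.97 | 0.34 | 0.87 | 0.81 |
| 0.01355 | 42.0° | 13.2 | 6.24 | 0.47 | 0.63 | 0.49 |
| 0.02410 | 61.9° | 22.9 | 19.7 | 0.86 | 0.12 | 0.026 |
| 0.04285 | (82.6°) | closed | closed | – | 0 | 0 |

*Table 1. Equations (7)–(9) and (13) for $Q^2=25$ GeV², $\beta=0.175$, $E_p=820$ GeV, $E_e=27.5$ GeV and the parton-level cut $\eta=1.3$.*

### 3.3 Enhancement and Suppression of Multi-Jet States

Although multi-jet states reach lower $p_\perp$, (13) shows that they lose a larger fraction of their phase space than dijets do. In fact this holds for each event shape separately. *For any fixed configuration of massless momenta in the CMS, the accepted fraction of its orientations is at most $c$. For $0<c<1$, equality holds only if all the momenta lie on one line.*

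The proof is a volume comparison of Bishop–Gromov type. Fix the event, with distinct directions $\hat n_i$, and let the cone axis $\hat u$ be uniform on the sphere. The event is accepted when $\hat u\cdot\hat n_i\le c$ for all $i$.

Divide the sphere into cells according to which $\hat n_i$ is nearest to $\hat u$. Since $\sum_iE_i\hat n_i=0$, the nearest direction is never more than $\pi/2$ away. Each cell is an intersection of hemispheres containing $\hat n_i$. In polar coordinates about $\hat n_i$ it is therefore of the form $\vartheta\le\rho(\phi)$, with $0<\rho(\phi)\le\pi/2$.

Per unit azimuth, the cell has area $1-\cos\rho$, and its accepted part has area

$$
\max(c-\cos\rho,\,0)\le c\,(1-\cos\rho).
$$

Integrating over $\phi$ and summing over cells gives the bound. Equality requires $\rho=\pi/2$ throughout. Every cell is then a hemisphere, so there are just two, opposite, directions.

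Any enhancement of multi-jet states must therefore come from anisotropy. We can calculate it when the squared amplitude is a form factor $g(\tau)\ge0$, where $\tau=-(\mathbb P-k_1)^2$ is the virtuality of the exchanged parton. This is a simplified version of the models in [1,2]. Assume that $g$ is integrable, and put

$$
G(\kappa)=\frac{\int_\kappa^\infty g\,d\tau}{\int_0^\infty g\,d\tau},\qquad \kappa=(1-\beta)\mu^2 .
$$

**Weak cuts.** Let $Q^2\to\infty$ at fixed $\beta$ and $\mu$, so that $K\gg M,b$. The accepted fractions $\mathcal A_n$ of the cross sections have the limits

$$
\mathcal A_2\to G(\kappa),\qquad
\mathcal A_n\to(n-2)\int_0^1d\xi\,(1-\xi)^{n-3}\,G(\xi\kappa)\quad(n\ge3).
\tag{15}
$$

To see this, give parton 1 the CMS energy $\xi M/2$ and angle $\theta$, so that $\tau=\xi S\sin^2(\theta/2)$. The other partons have total squared mass $(1-\xi)M^2$. Integrating over them leaves a measure proportional to $(1-\xi)^{n-3}d\xi\,d\tau$ on $0<\tau<\xi S$.

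At fixed $\xi$ and $\tau$ we have $|\vec v_1|=M\cot(\theta/2)$, and so $|\vec w_1|^2/K^2\to\xi\kappa/\tau$. In the limit, parton 1 is accepted for $\tau>\xi\kappa$ and rejected for $\tau<\xi\kappa$.

For the remaining system $K$ grows like $S$, while its mass and transverse momentum are $O(\sqrt S)$. Its acceptance tends to one by (13). Dominated convergence now gives (15). For $n=2$, set $\xi=1$ and note that $|\vec v_2|/K\to0$.

Since $G$ is non-increasing, the limit of $\mathcal A_n$ is at least $G(\kappa)$. This confirms the enhancement expected in [3], and gives its size.

If $g$ has a finite mean $\langle\tau\rangle$, then $G(\kappa)=o(1/\kappa)$ at large $\kappa$, whereas the multi-jet limit in (15) behaves as $(n-2)\langle\tau\rangle/\kappa$. The enhancement then cannot be reproduced by rescaling the dijet limit by any constant. The $1/\kappa$ law comes from soft remnants, whose small phase space was noted in [2].

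**Strong cuts.** Now tighten the cut at fixed kinematics, so that $c\to0$. Suppose that, on the accepted region, the $n$-parton squared amplitude is bounded above and the dijet one is bounded away from zero. This holds for any continuous positive $g$, but it excludes unresolved soft and collinear singularities. Equation (13) gives

$$
\frac{\sigma_n}{\sigma_2}=O(c^{\,n-2})\to0 .
\tag{16}
$$

The enhancement therefore turns into a suppression before the phase space closes.

### 3.4 Restoring Factorization

The Ingelman–Schlein hypothesis [12], applied to the differential final state, says that the hadronic tensor is a flux $f(x_{\mathbb P})$ times a $\gamma^*\mathbb P$ tensor. At fixed $Q^2$ and $\beta$, the CMS distributions given by that tensor are independent of $x_{\mathbb P}$. We assume this hypothesis here. The LRG cut spoils the product form, as found in [2,3], because $K$ and $b$ depend on $x_{\mathbb P}$.

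The remedy is to select a part of the LRG sample that is defined without reference to the LAB frame. Let

$$
a_i=\frac{m_{\perp i}^2}{\alpha_iS},
$$

which is the light-cone fraction of the pomeron momentum carried by particle $i$ in the Breit frame. Choose constants $a_0\ge0$ and $\mu_0>0$, and *veto every event in which $X$ contains a particle with*

$$
a_i>a_0\quad\text{and}\quad|\mathbf p_i|<\mu_0\,a_i .
\tag{17}
$$

We first find when every event that survives this veto also passes the LRG cut. Write $\delta=b/S=\beta\sqrt{1-y}/Q$.

For massless partons and $a_0=0$, the surviving events are those with all $|\vec v_i|\le S/\mu_0$. By (4), they pass the LRG cut if

$$
\frac1{\mu_0}\le\frac1\mu-\delta .
\tag{18}
$$

This condition is also necessary, provided $S/\mu_0>M$, which is needed for the surviving phase space to have non-zero volume. If (18) fails, take the dijet of Section 3.1 with $u=S/\mu_0$ and $\vec e$ along $\vec b$. It survives the veto but has $|\vec w_1|>K$.

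For hadrons of mass at most $m$, let the LRG cut reject any particle with $\eta_i>\eta$ and energy above a threshold $E_0$. Such a particle has

$$
\zeta\equiv k^+/\mathbb P^+>\zeta_0\equiv E_0/\mathbb P^+,\qquad |\mathbf k_T|<\zeta\mu .
$$

From (1) we have $\alpha=(m_i^2+\mathbf k_T^2)/(\zeta S)$ and $aS=\zeta S-2\mathbf k_T\cdot\mathbf X_T+\alpha b^2$. It follows that

$$
a\ge\zeta(1-2\mu\delta),\qquad
|\mathbf p|<\zeta\big[\mu+\delta(\mu^2+m^2/\zeta_0^2)\big].
$$

The particle therefore triggers the veto if $2\mu\delta<1$ and

$$
a_0\le\zeta_0(1-2\mu\delta),\qquad
\mu_0\ge\frac{\mu+\delta(\mu^2+m^2/\zeta_0^2)}{1-2\mu\delta}.
\tag{19}
$$

This sufficient condition is restrictive for heavy hadrons unless $\beta/Q$ is small. At fixed $Q^2$ and $\beta$, both (18) and (19) weaken as $x_{\mathbb P}$ decreases. They need only be imposed at the largest $x_{\mathbb P}$ used.

Under the appropriate condition, the LRG cut removes nothing from the surviving sample. The veto is independent of $x_{\mathbb P}$. It is also symmetric about the $\gamma^*\mathbb P$ axis, so the photon interference terms vanish on integration over the azimuth. Hence

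$$
F_{2,L}^{D(3),\,\rm veto}(Q^2,\beta,x_{\mathbb P})
=f(x_{\mathbb P})\;F_{2,L}^{\mathbb P}(Q^2,\beta;a_0,\mu_0).
\tag{20}
$$

No model of the final state is needed. Any departure from (20) signals a failure of the hypothesis itself, and cannot be attributed to the gap cut.

This structure function also has a partonic interpretation. Collins [13] proved that, at leading power in $Q$, DIS with any requirement in the target fragmentation region that is fixed relative to the incoming hadron factorizes. The coefficient functions $C_{2j}$ are those of inclusive DIS, and the parton densities obey the usual DGLAP equations.

For $a_0>0$, the veto (17) is such a requirement. It concerns only hadrons with proton momentum fraction above $a_0x_{\mathbb P}$ and transverse momentum below $\mu_0$, and it does not involve $Q^2$ or $\beta$. With the same $a_0$ and $\mu_0$ used throughout the data set,

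$$
F_2^{\mathbb P}(Q^2,\beta;a_0,\mu_0)=\sum_jC_{2j}\otimes f_{j/\mathbb P}(a_0,\mu_0)
\tag{21}
$$

up to power corrections at fixed $a_0$ and $\mu_0$.

The densities in (21) depend on the veto parameters, and they are not the densities of the uncut pomeron. Recovering those still requires information about the removed events.

## 4 Summary

The pseudo-rapidity cut requires $p_\perp\ge(1-\beta)x_{\mathbb P}E_pe^{-\eta_{\max}}$ at every multiplicity, for partons and hadrons alike, and three partons attain this limit. The exact ratio (9) replaces the estimate $1/3$, and (11) gives the corresponding sharp bound on the exchanged virtuality.

The accepted fraction of massless $n$-body phase space is $c\,[2c/(1+c)]^{n-2}$, and no event shape is accepted in more orientations than a dijet. Forward-peaked amplitudes enhance multi-jet states when the cut is weak. For bounded amplitudes these states are suppressed when it is strong.

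Finally, the breaking of $x_{\mathbb P}$-factorization by the cut can be avoided. Wherever the veto (17) satisfies (18) or (19) and leaves a non-empty sample, LRG data define a pomeron structure function that is independent of $x_{\mathbb P}$ if the underlying dynamics factorizes. For $a_0>0$ it obeys DGLAP evolution at leading power.
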